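\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\bm{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Sch}{\mathrm{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Random unistochastic matrices]{Circular Law and Edge Universality for Random Unistochastic Matrices}
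\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B51, 15B52}
\keywords{Unistochastic matrix, Circular law, Ginibre ensemble, Girko's formula, Spectral gap}

\begin{document}

\begin{abstract}
We consider the doubly stochastic matrix $B=(|u_{ab}|^2)$ obtained from a large Haar distributed unitary or orthogonal matrix. We prove that its non-trivial eigenvalues obey the circular law down to the optimal scale, that their local statistics at the spectral edge are those of the real Ginibre ensemble, and that the modulus of the second eigenvalue has Gumbel fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

If a quantum system evolves by an $n\times n$ unitary matrix $U$ and is measured in a fixed basis after every step, then the outcomes form a Markov chain with transition matrix
\begin{equation}\label{defB}
B=(|u_{ab}|^2)_{a,b=1}^n .
\end{equation}
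Such matrices are called \emph{unistochastic}, or \emph{orthostochastic} if $U$ is real. They describe the classical dynamics behind a quantum graph~\cite{KS}, and Tanner~\cite{Tan} proposed their spectral gap as a criterion for quantum chaos. This raised the problem of finding the spectrum of $B$ for a Haar distributed $U$. Berkolaiko~\cite{Ber} proved in the unitary case that the second eigenvalue tends to zero. Simulations by him and by \.Zyczkowski, Ku\'s, S\l omczy\'nski and Sommers~\cite{ZKSS} indicate that the non-trivial eigenvalues fill a disc with radius of order $n^{-1/2}$, as they would if the entries were independent. To our knowledge, neither the limiting eigenvalue distribution nor the leading asymptotics of the second eigenvalue has been established.

Much more is known for matrices with independent entries. Tao and Vu~\cite{TV} showed that their local eigenvalue statistics are those of the Ginibre ensemble if four moments match the Gaussian. Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES} removed the matching condition at the spectral edge. Their theorem has since been extended to deformed matrices~\cite{CCEJ} and to sparse Erd\H{o}s--R\'enyi digraphs~\cite{He}, and the Gumbel law for the spectral radius of complex i.i.d.\ matrices was proved in~\cite{CEX}. Among stochastic matrices, the global eigenvalue distribution is known for independent rows~\cite{BCC}, for the uniform distribution on the Birkhoff polytope~\cite{Ng}, and for regular digraphs of fixed degree~\cite{HH}. None of these results applies to~\eqref{defB}.

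In this paper we solve the problem for both the unitary and the orthogonal group. We prove the circular law for $B$ on all scales above the eigenvalue spacing, and we identify the local statistics at the edge. We also find the limiting law of the second eigenvalue $\lambda_2$. In particular, $\sqrt n|\lambda_2|$ converges to $1$ in the unitary case and to $\sqrt2$ in the orthogonal case.

There are two obstacles. The first is the dependence between the entries. A square block of $U$ is close to a Gaussian matrix in total variation only if its side is $o(\sqrt n)$~\cite{Ji}, and a single row of $B$ cannot be resampled, since the others determine it. The second is the familiar one in non-Hermitian problems: Girko's formula needs a lower bound on the smallest singular value of the shifted matrix. The standard proofs of such bounds also use independence.

We follow the key idea of~\cite{CES}, which has a Hermitian precursor in~\cite{LS}. Girko's formula is regularised slightly below the fluctuation scale of the smallest singular value. The regularised log-determinants are then followed along an Ornstein--Uhlenbeck flow for an infinite time, and the same comparison shows that the regularisation is harmless. Two new ingredients allow us to carry this out for $B$.

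The first is a cumulant expansion for the entries of $B$. It comes from repeated integration by parts with the Laplacian of the group. Each step gains a factor $n^{-1/2}$, but it also adds two summation indices, so entrywise estimates of the remainder are useless. We show that the remainder is bounded by a product of \emph{Schur multiplier norms} of resolvents, with no loss from the summations. These norms are controlled by diagonal resolvent entries. Hence the comparison proves its own a priori bounds, and no local law for $B$ is needed as an input.

The second is a polynomial lower bound on the smallest singular value. We show that the differential of $U\mapsto B$ is non-degenerate against all delocalised matrices of low rank. A tiny singular value therefore forces a huge gradient of the log-determinant. This is unlikely, because the determinant is a trigonometric polynomial along every plane rotation.

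Several tools are adapted from elsewhere. The iterated carr\'e du champ goes back to Nourdin and Peccati~\cite{NP} on Wiener space. For Stein's method on compact groups see~\cite{CM}, and for the action of the Laplacian on products of traces see~\cite{DHK}. Lemma~\ref{lem:schur} is a dilation argument of a kind standard for completely bounded maps~\cite{Pi}. Proving resolvent bounds by comparison and induction on scales is due to Knowles and Yin~\cite{KY}. Rudelson and Vershynin~\cite{RV} used small rotations to bound the smallest singular value in models that are linear in $U$.

\subsection*{Notations and conventions}
We write $[n]=\{1,\dots,n\}$, $\1=(1,\dots,1)^T$, $J=\1\1^T$, $P=I-J/n$ and $\tr=n^{-1}\Tr$. The symbol $\dd z$ stands for Lebesgue measure on $\C$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $n$, and $f\sim g$ means $f\lesssim g\lesssim f$. An event holds \emph{with very high probability} if its complement has probability $\cO(n^{-D})$ for every fixed $D$. We write $f\prec g$ if, for every fixed $\xi>0$, the bound $|f|\le n^\xi g$ holds with very high probability, uniformly in all parameters. Throughout, $n$ is large.

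\section{Model and main results}

Let $U$ be Haar distributed on the orthogonal group ($\beta=1$) or on the unitary group ($\beta=2$), and let $B$ be given by~\eqref{defB}. We set
\[
X:=\sqrt{\frac{\beta n}{2}}\Bigl(B-\frac Jn\Bigr),
\]
so that $X=PXP$. Let $\sigma_1,\dots,\sigma_{n-1}$ be the eigenvalues of $X$ on $\1^\perp$, and let $\varrho:=\max_i|\sigma_i|$. The eigenvalues of $B$ are $1$ and $\sqrt{2/(\beta n)}\,\sigma_i$, and thus $|\lambda_2|=\sqrt{2/(\beta n)}\,\varrho$.

\begin{theorem}[Local circular law]\label{thm:circ}
Fix $f\in C_c^\infty(\C)$. Uniformly for $a\in[0,1/2]$ and $z_0$ in a bounded set,
\[
\sum_i f\bigl(n^a(\sigma_i-z_0)\bigr)-\frac n\pi\int_{|z|\le1}f\bigl(n^a(z-z_0)\bigr)\dd z\prec1 .
\]
In particular, the empirical distribution of the $\sigma_i$ converges almost surely to the uniform distribution on the unit disc.
\end{theorem}

Let $W$ be an $n\times n$ matrix with independent real $\mathcal N(0,1/n)$ entries. The restriction of $PWP$ to $\1^\perp$ is a real Ginibre matrix of size $n-1$ with entry variance $1/n$. We denote its eigenvalues by $\widetilde\sigma_i$. The scaling limits of the real Ginibre ensemble are computed in~\cite{BS}.

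\begin{theorem}[Edge universality]\label{thm:edge}
There is an absolute constant $c>0$ with the following property. Fix $k\ge1$ and $F\in C_c^\infty(\C^k)$. Then, uniformly in $|z_1|=\dots=|z_k|=1$,
\[
\E\sum_{i_1,\dots,i_k}\Bigl[F\bigl((\sqrt n(\sigma_{i_j}-z_j))_{j\le k}\bigr)-F\bigl((\sqrt n(\widetilde\sigma_{i_j}-z_j))_{j\le k}\bigr)\Bigr]=\cO(n^{-c}),
\]
where the sum runs over distinct indices.
\end{theorem}

\begin{theorem}[Spectral gap]\label{thm:gap}
We have $\varrho-1\prec n^{-1/2}$, and the unit eigenvectors $v\in\1^\perp$ of $B$ satisfy $\sup_v\|v\|_\infty\prec n^{-1/2}$. Moreover, with $\gamma_n:=\log n-2\log\log n-\log2\pi$,
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\Prob\Bigl(\varrho\le1+\sqrt{\frac{\gamma_n}{4n}}+\frac{t}{\sqrt{4n\gamma_n}}\Bigr)=\exp\Bigl(-\frac12e^{-t}\Bigr),\qquad t\in\R .
\end{equation}
\end{theorem}

\begin{remark}
Since $B$ is real, the real Ginibre ensemble appears for both values of $\beta$. For $\max_i|\widetilde\sigma_i|$ in place of $\varrho$, the limit~\eqref{gumbel} is the theorem of Rider and Sinclair~\cite{RS}; changing the size from $n$ to $n-1$ shifts the centring by only $\cO(1/n)$. We expect Theorem~\ref{thm:edge} to hold for $|z_j|<1$ too, but we do not prove this.
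\end{remark}

\subsection{Proof strategy}
For a real $n\times n$ matrix $M$ and $z\in\C$, let $Y$ be the restriction of $PMP-z$ to $\1^\perp$, with singular values $s_1\le\dots\le s_{n-1}$. We define
\[
H:=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G=G(z,\eta):=(H-\ii\eta)^{-1},\qquad L(z,\eta):=\sum_i\log(s_i^2+\eta^2).
\]
Functions of $H$ are extended by zero from $\1^\perp\oplus\1^\perp$ to $\C^{2n}$. We write $a$ for an index in the first block and $a'=a+n$ for one in the second. The diagonal entries of $G$ are purely imaginary, $|G_{xy}|=|G_{yx}|$, and the Ward identity $GG^*=\Im G/\eta$ holds. Girko's formula for $M=X$, and likewise for $M=W$, is
\begin{equation}\label{girko}
\sum_if(\sigma_i)=\frac1{4\pi}\int\Delta f(z)L(z,0)\dd z .
\end{equation}
Small singular values are counted by
\begin{equation}\label{defN}
N(z,\eta):=L(z,2\eta)-L(z,\eta)\sim\sum_i\frac{\eta^2}{s_i^2+\eta^2}=\frac\eta2\Tr\Im G .
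\end{equation}
We centre $L$ with the potential of the circular law:
\[
\wh L(z,\eta):=L(z,\eta)-nV(z),\qquad V(z):=\begin{cases}|z|^2-1,&|z|\le1,\\ \log|z|^2,&|z|>1.\end{cases}
\]
Fix an arbitrary constant $R\ge4$ and put $\delta:=1/200$, $\eta_0:=n^{-3/4-\delta}$,
\begin{gather*}
\cD:=\{z:1-Rn^{-1/2}\le|z|\le R\},\\
\cS:=\bigl(\{|z|\le R\}\times[n^{-1},2n^{-1}]\bigr)\cup\bigl(\cD\times[n^{-1},2n^{-3/4}]\bigr).
\end{gather*}
For $\eta\ge1/n$, both $G$ and $L$ are $n^C$-Lipschitz in $(z,\eta)$. By a union bound over a grid, the very high probability bounds on them below hold simultaneously in $(z,\eta)$.

\begin{proposition}[A priori bounds]\label{prop:apriori}
For $M\in\{X,W\}$ we have $\wh L\prec1$ on $\cS$, and $\max_{x,y}|G_{xy}|\prec1$ for $|z|\le R$ and $\eta\ge1/n$.
\end{proposition}

For a smooth function $\Phi$ on $\R^m$ we set
\[
\Phi^\sharp(x):=\sum_{l=1}^5\sum_{j_1,\dots,j_l\in[m]}\ \sup_{\|y\|_\infty\le n^{-1/4}}|\partial_{j_1}\cdots\partial_{j_l}\Phi(x+y)| .
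\]

\begin{proposition}[Comparison at the edge]\label{prop:comp}
Let $(z_j,\eta_j)\in\cD\times[\eta_0,2\eta_0]$ for $j\in[m]$, and let $\bm L(M):=(\wh L(z_j,\eta_j))_{j\le m}$. The following hold uniformly in $m$.
\begin{itemize}
\item[(a)] If $\Phi^\sharp(x)\le A(1+\|x\|_\infty)^r$ with $r$ fixed, then $|\E\Phi(\bm L(X))-\E\Phi(\bm L(W))|\lesssim An^{-1/10}$.
\item[(b)] Let $S=\mu_0+\sum_j\mu_j\wh L(z_j,\eta_j)$ with real $\mu_j$ and $\sum_{j\ge0}|\mu_j|\lesssim n^\delta$. If $S\prec1$ for $M=W$, then $S\prec1$ for $M=X$.
\end{itemize}
\end{proposition}

Since $m$ is arbitrary, we may pass to the limit in Riemann sums and apply this proposition to integrals over $z$. The regularisation is removed with the next two bounds.

\begin{proposition}\label{prop:ssv}
For $M=X$, $|z|\le R$, $s>0$ and any fixed $D$ we have $\Prob(s_1\le s)\lesssim n^5s+n^{-D}$.
\end{proposition}

\begin{proposition}\label{prop:gin}
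For $z\in\cD$ let $d_z:=\sqrt n(|z|^2-1)$ and $I_z:=n(|z|^2-1-\log|z|^2)\sim d_z^2$. For $M=W$ and $0<x\le1$,
\[
\Prob(s_1\le xn^{-3/4})\lesssim x\,e^{2|d_z|}\Bigl(e^{-I_z}+e^{-I_z/2-n(\Im z)^2/4}\Bigr).
\]
\end{proposition}

Section~\ref{sec:cum} contains the cumulant expansion, and Section~\ref{sec:gft} the proofs of Propositions~\ref{prop:apriori} and~\ref{prop:comp}. Proposition~\ref{prop:ssv} and Theorem~\ref{thm:circ} are proved in Section~\ref{sec:ssv}, and Theorems~\ref{thm:edge} and~\ref{thm:gap} in Section~\ref{sec:edge}. The appendices supply the facts about matrices with independent entries, including Proposition~\ref{prop:gin}.

\section{Cumulant expansion for unistochastic matrices}\label{sec:cum}

Let $E_a:=e_ae_a^T$ and $\wh E_b:=UE_bU^*$, so that $B_{ab}=\Tr E_a\wh E_b$. Changing the sign of a column of $U$ does not affect these projections. For $\beta=1$ we may therefore take $U$ Haar distributed on $SO(n)$, and then the group is connected in both cases.

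Let $K$ run over the standard orthonormal basis of the Lie algebra. It consists of the matrices $(e_ae_b^T-e_be_a^T)/\sqrt2$ for $a<b$ and, if $\beta=2$, also of $\ii(e_ae_b^T+e_be_a^T)/\sqrt2$ and $\ii E_a$. Define
\[
\nabla_Kf(U):=\frac{\mathrm d}{\mathrm d\theta}\Big|_{\theta=0}f(e^{\theta K}U),\qquad \cL:=-\frac1n\sum_K\nabla_K^2,\qquad\Gamma(f,g):=\frac1n\sum_K\nabla_Kf\,\nabla_Kg .
\]
The operator $\cL$ is self-adjoint and $\E[(\cL f)g]=\E\Gamma(f,g)$. The groups $SO(n)$ and $U(n)$ satisfy a logarithmic Sobolev inequality with constant $\cO(1/n)$; see~\cite[Chapter 5]{Me}. Thus, for an absolute constant $c_0>0$,
\begin{equation}\label{conc}
c_0\E|f-\E f|^2\le\E\Gamma(f,\bar f),\qquad\Prob(|g-\E g|\ge t)\le2e^{-c_0nt^2}
\end{equation}
for smooth $f$ and for real $g$ that is $1$-Lipschitz with respect to $\|\cdot\|_2$.

A \emph{tensor of order $k$} is a function $S(\bm a,\bm b)$ of $\bm a,\bm b\in[n]^k$, so it has $2k$ \emph{slots}. We write $\langle S,S'\rangle:=\sum_{\bm a,\bm b}S(\bm a,\bm b)S'(\bm a,\bm b)$. For a function $F$ of a real matrix, $\partial^kF$ is the tensor $\partial_{a_1b_1}\cdots\partial_{a_kb_k}F$.

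A \emph{monomial of order $k$} is a tensor $Q$ that is a product of normalised traces of words in the letters $E_{a_1},\dots,E_{a_k},\wh E_{b_1},\dots,\wh E_{b_k}$, with each letter used exactly once. Monomials are indexed by the permutations of the $2k$ letters. We write $T\in\mathcal M_k$ if $T$ is a linear combination of them with deterministic coefficients bounded in terms of $k$. We use two seminorms:
\[
|S|_*:=\max_Q\sup_U|\langle Q,S\rangle|,\qquad|S|_\av:=\max_{\pi,\pi'}\frac1{n^{|\pi|+|\pi'|}}\sum_{\bm a\in[n]^\pi,\,\bm b\in[n]^{\pi'}}|S(\bm a,\bm b)| .
\]
In the first, $S$ is held fixed while $U$ varies. In the second, $\pi$ and $\pi'$ are partitions of $[k]$, $|\pi|$ is the number of blocks, and $[n]^\pi$ is the set of tuples that are constant on each block.

\begin{proposition}[Cumulant expansion]\label{prop:cum}
Let $F$ be a smooth function with $F(M)=F(PMP)$, and let $\kappa:=2\sqrt{2/\beta}$. Then, with all derivatives evaluated at $X$,
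\begin{align*}
\E\sum_{a,b}X_{ab}\partial_{ab}F={}&\E\sum_{a,b}\Bigl(\frac1n\partial_{ab}^2F+\frac{\kappa}{2n^{3/2}}\partial_{ab}^3F\Bigr)\\
&+\cO\Bigl(\sum_{k=2}^4\E|\partial^kF|_\av+n^{-1/2}\E|\partial^5F|_*\Bigr).
\end{align*}
\end{proposition}

We first explain how the last term is estimated. The Schur multiplier norm $\|A\|_\Sch$ is the infimum of $\max_x\|u_x\|\max_y\|w_y\|$ over all representations $A_{xy}=u_x^*w_y$ by vectors in a Hilbert space. It is invariant under transposition, it dominates $\max|A_{xy}|$, and $\|A\circ A'\|\le\|A\|_\Sch\|A'\|$ for the entrywise product~\cite[Chapter 5]{Pi}.

\begin{lemma}\label{lem:schur}
Let the tensor $S$ be a product of matrices $A_e$, each linking two slots, and of vectors $v_l$, each occupying one slot, with every slot used exactly once. Then $|S|_*\le\prod_e\|A_e\|_\Sch\prod_l\|v_l\|_\infty$.
\end{lemma}

\begin{proof}
A monomial $Q$ with $p$ traces is the normalised trace on $(\C^n)^{\otimes p}$ of a product $\Pi^1_{x_1}\cdots\Pi^{2k}_{x_{2k}}$. Here $x_1,\dots,x_{2k}$ are the indices in a suitable order, and for each slot $i$ the $\Pi^i_x$, $x\in[n]$, are mutually orthogonal projections.

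Suppose that $A_e$ links the slots $i<j$. Write it as $u_{x_i}^*w_{x_j}$ in a Hilbert space $\mathcal H_e$, and fix a unit vector $\omega_e\in\mathcal H_e$. To the slots $i$ and $j$ assign the operators
\[
\sum_x\Pi^i_x\otimes\omega_eu_x^*,\qquad\sum_y\Pi^j_y\otimes w_y\omega_e^*
\]
on $(\C^n)^{\otimes p}\otimes\bigotimes_{e'}\mathcal H_{e'}$, acting as the identity on $\mathcal H_{e'}$ for $e'\ne e$. They are block diagonal, so their norms are $\max\|u_x\|$ and $\max\|w_y\|$. To a slot $i$ occupied by $v_l$ assign $\sum_xv_l(x)\Pi^i_x$, which has norm $\|v_l\|_\infty$. Then $\langle Q,S\rangle$ is the expectation of the ordered product of these $2k$ operators in the product of the normalised trace and the vector states $\omega_e$. It is bounded by the product of the norms.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $Q$ be a monomial of fixed order $k$.
\begin{itemize}
\item[(i)] $\cL Q\in\mathcal M_k$ and $n^2\,\Gamma(Q,\tr E_{a_{k+1}}\wh E_{b_{k+1}})\in\mathcal M_{k+1}$.
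\item[(ii)] $Q-\E Q=\cL Q'$ for some $Q'\in\mathcal M_k$.
\item[(iii)] $|\langle\E Q,S\rangle|\lesssim|S|_\av$ for every tensor $S$ of order $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\nabla_K\wh E_b=K\wh E_b-\wh E_bK$, both expressions consist of boundedly many terms in which $K$ is inserted at two places. If these lie in the same trace, or in different traces, we use respectively
\begin{align*}
\sum_K\tr(KAKA')&=-\frac{\beta n}2\tr A\,\tr A'+\Bigl(1-\frac\beta2\Bigr)\tr(A^TA'),\\
n\sum_K\tr(KA)\tr(KA')&=-\frac\beta2\tr(AA')+\Bigl(1-\frac\beta2\Bigr)\tr(A^TA').
\end{align*}
Transposes occur only for $\beta=1$. In that case all letters are symmetric, so transposition just reverses a word. Only the second identity occurs in $\Gamma$. This proves (i).

(ii) By (i), $\cL$ acts on the list of monomials through a matrix of size $(2k)!$ with bounded entries. If $\chi$ is the characteristic polynomial of this matrix, then $\chi(\cL)Q=0$. Hence each entry of $Q$ is a sum of eigenfunctions of $\cL$ whose eigenvalues are roots of $\chi$. By~\eqref{conc}, the kernel of $\cL$ consists of the constants and all other eigenvalues are at least $c_0$. Let $\chi_+(x):=\prod(1-x/\lambda)$, where $\lambda$ runs over the roots of $\chi$ with $|\lambda|\ge c_0$. Then $\chi_+(\cL)Q=\E Q$. The polynomial $\psi(x):=(1-\chi_+(x))/x$ has bounded degree and bounded coefficients, so we can take $Q'=\psi(\cL)Q$.

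(iii) By permutation invariance, $\E Q(\bm a,\bm b)=q(\pi,\pi')$ depends only on the partitions of $[k]$ into the level sets of $\bm a$ and of $\bm b$. Fix $\pi,\pi'$. Assign disjoint subsets of $[n]$ of size $\lfloor n/k\rfloor$ to the blocks of $\pi$. For a block with $p$ elements choose vectors $v_1,\dots,v_{p-1}$ of independent random signs on its subset, let $v_p$ be their entrywise product, and extend all of them by zero. The expectation of $v_1(x_1)\cdots v_p(x_p)$ is the indicator that $x_1=\dots=x_p$ lies in the subset. Do this independently for all blocks of $\pi$ and of $\pi'$. Averaging Lemma~\ref{lem:schur} over the signs and over $U$ gives $|q(\pi,\pi')|\lfloor n/k\rfloor^{|\pi|+|\pi'|}\le1$, which implies (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cum}]
We define tensors $T_k\in n^{2-k/2}\mathcal M_k$ recursively, starting from
\[
T_1(a,b):=X_{ab}=\sqrt{\beta/2}\;n^{3/2}\bigl(\tr E_a\wh E_b-\tr E_a\tr\wh E_b\bigr).
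\]
Given $T_k$, Lemma~\ref{lem:mono}(ii) provides $T_k'\in n^{2-k/2}\mathcal M_k$ with $T_k-\E T_k=\cL T_k'$. We put $T_{k+1}:=\Gamma(T_k',X_{a_{k+1}b_{k+1}})$, which belongs to $n^{2-(k+1)/2}\mathcal M_{k+1}$ by Lemma~\ref{lem:mono}(i). For any smooth $f$, integration by parts and the chain rule give
\begin{equation}\label{step}
\E[T_kf(X)]=\E T_k\,\E f(X)+\sum_{a_{k+1},b_{k+1}}\E\bigl[T_{k+1}\,\partial_{a_{k+1}b_{k+1}}f(X)\bigr].
\end{equation}
Since $\E T_1=0$, four applications yield
\[
\E\sum_{a,b}X_{ab}\partial_{ab}F=\sum_{k=2}^4\langle\E T_k,\E\partial^kF\rangle+\E\langle T_5,\partial^5F\rangle .
\]
The last term is $\cO(n^{-1/2}\E|\partial^5F|_*)$. The term $k=4$ is $\cO(\E|\partial^4F|_\av)$ by Lemma~\ref{lem:mono}(iii).

It remains to compute the terms $k=2,3$. Iterating~\eqref{step} for linear and quadratic $f$ shows that $\langle\E T_k,\partial^kF\rangle=\langle\E X^{\otimes k},\partial^kF\rangle/(k-1)!$ in these two cases. By permutation invariance, $\E X^{\otimes k}$ is a linear combination of the indicators of the sets $[n]^\pi\times[n]^{\pi'}$. It is also unchanged when $P$ is applied in every slot, and this operation annihilates the indicator if $\pi$ or $\pi'$ has a singleton block. For $k=2,3$ the only partition without singletons has one block. Therefore
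\[
\E X^{\otimes k}=c_k\sum_{a,b}(Pe_ae_b^TP)^{\otimes k},\qquad\langle\E X^{\otimes k},\partial^kF\rangle=c_k\sum_{a,b}\partial_{ab}^kF,
\]
with $c_k=(1+\cO(1/n))\E X_{11}^k$. The entry $B_{11}$ has the $\mathrm{Beta}(\beta/2,\beta(n-1)/2)$ distribution. Hence $c_2=n^{-1}+\cO(n^{-2})$ and $c_3=\kappa n^{-3/2}+\cO(n^{-5/2})$, which completes the proof.
\end{proof}

\section{Green function comparison}\label{sec:gft}

We connect $X$ to $W$ by two flows. The first is driven by jumps and preserves three moments of the entries to leading order, which makes it effective in the bulk as well. The second makes the entries Gaussian and is used only at the edge.

Let $h:=3\kappa/2$ and $\nu:=2/h^2$. Let $\mathcal P_s$ be a matrix of independent Poisson processes of rate $\nu$ and $\mathcal B_s$ a matrix of independent standard Brownian motions, independent of each other and of $X$. For $t\in[0,\infty]$ put
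\begin{gather*}
Z_t:=\frac h{\sqrt n}\int_0^te^{-s}(\mathrm d\mathcal P_s-\nu J\dd s),\\
X_t:=e^{-t}X+Z_t,\qquad X_t':=Z_\infty-Z_t+\sqrt{\frac2n}\int_0^te^{-s}\dd\mathcal B_s .
\end{gather*}
Then $X_0=X$, $X_\infty=X_0'$, and $X'_\infty$ has the law of $W$. The following lemma, proved in Appendix~\ref{app:iid}, applies to $X_t'$ uniformly in $t$.

\begin{lemma}\label{lem:iid}
Let $\sqrt nM$ have real i.i.d.\ entries with mean zero, variance one and all moments bounded uniformly in $n$. Then $\wh L\prec1$ on $\cS$. For fixed $\tau>0$, $|z|\le R$ and $n^{-1+\tau}\le\eta\le1$ we also have $\max_{x,y}|G_{xy}|\prec1$ and $\max_{a\ne b}|G_{b'a}|\prec(n\eta)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:flow}
Let $F(M)=F(PMP)$ be smooth, with derivatives of polynomial growth up to order five, and set
\[
\Omega_k(M):=\frac1{n^2}\sum_{a,b}\sup_{|s|\le h/\sqrt n}|\partial_{ab}^kF(M+se_ae_b^T)| .
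\]
Then
\begin{align}
\Bigl|\frac{\mathrm d}{\mathrm dt}\E F(X_t)\Bigr|&\lesssim e^{-2t}\E\Bigl[\sum_{k=2}^4|\partial^kF|_\av+n^{-1/2}|\partial^5F|_*+\Omega_4\Bigr](X_t),\label{flow1}\\
\Bigl|\frac{\mathrm d}{\mathrm dt}\E F(X_t')\Bigr|&\lesssim e^{-2t}\sqrt n\,\E\Omega_3(X_t').\label{flow2}
\end{align}
\end{lemma}

\begin{proof}
With $s=e^{-t}h/\sqrt n$, the generator of $Z_t$ at time $t$ is
\[
\mathcal G_tF(M):=\nu\sum_{a,b}\bigl[F(M+se_ae_b^T)-F(M)-s\partial_{ab}F(M)\bigr].
\]
By Taylor's formula and the choice of $h$ and $\nu$,
\[
\mathcal G_tF=\sum_{a,b}\Bigl(\frac{e^{-2t}}n\partial_{ab}^2F+\frac{\kappa e^{-3t}}{2n^{3/2}}\partial_{ab}^3F\Bigr)+\cO(e^{-4t}\Omega_4).
\]
The derivative in~\eqref{flow1} equals $\E[\mathcal G_tF-e^{-t}\sum X_{ab}\partial_{ab}F](X_t)$. We condition on $Z_t$ and apply Proposition~\ref{prop:cum} to $M\mapsto F(e^{-t}M+Z_t)$. The explicit terms cancel, which gives~\eqref{flow1}. By independence of increments, the derivative in~\eqref{flow2} equals $\E[e^{-2t}n^{-1}\sum\partial_{ab}^2F-\mathcal G_tF](X_t')$. Taylor's formula with a third order remainder gives~\eqref{flow2}.
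\end{proof}

Our control parameter is
\[
\Theta(z,\eta):=1+\max_x\bigl((H^2+\eta^2)^{-1/2}\bigr)_{xx}.
\]
Since $G=|G|^{1/2}O|G|^{1/2}$ with $|G|=(H^2+\eta^2)^{-1/2}$ and $\|O\|\le1$, we have $\|G\|_\Sch\le\Theta$. The spectral theorem and the inequality $(\lambda^2+\eta^2)^{-1/2}\lesssim\int_\eta^\infty(\lambda^2+s^2)^{-1}\dd s$ give, for $\eta\le1\le\omega$,
\begin{equation}\label{theta}
\Theta(z,\eta/\omega)\le\omega\,\Theta(z,\eta),\qquad\Theta(z,\eta)\lesssim1+\int_\eta^1\max_x\Im G_{xx}(z,s)\frac{\mathrm ds}s .
\end{equation}
Derivatives are computed from
\begin{equation}\label{rules}
\partial_{ab}L=G_{b'a}+G_{ab'},\qquad\partial_{ab}G_{xy}=-G_{xa}G_{b'y}-G_{xb'}G_{ay}.
\end{equation}
If $\Theta\le n^{1/10}$, the resolvent expansion shows that the perturbation in $\Omega_k$ changes $L$ and each entry of $G$ by $\cO(n^{-1/2}\Theta^2)$. Finally, for $\eta\ge1/n$ we always have $\Theta\lesssim n$ and $|\wh L|\lesssim n\log(n+\|M\|)$. Hence the complements of very high probability events contribute negligibly to all expectations below.

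\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
We prove more, namely that
\begin{equation}\label{along}
\Theta\prec1\quad\text{for }|z|\le R,\ \eta\ge1/n,\qquad\qquad\wh L\prec1\quad\text{on }\cS,
\end{equation}
for $M=X_t$ and $M=X_t'$, uniformly in $t$. For $X_t'$ this follows from Lemma~\ref{lem:iid} and~\eqref{theta}. Let $M=X_t$, and fix a small $\tau>0$.

The bound $\Theta\prec1$ is trivial for $\eta\ge1$. Suppose that it holds for $\eta\ge\eta_*$, and let $\max(n^{-\tau}\eta_*,n^{-1+30\tau})\le\eta\le1$. Then $\Theta\prec n^\tau$ by~\eqref{theta}. Fix an index $x$ and an integer $r$, and take $F=(1-\ii G_{xx})^r=(1+\Im G_{xx})^r$.

By~\eqref{rules}, $\partial^kF$ is a sum of boundedly many tensors of the form in Lemma~\ref{lem:schur}, with coefficients $\cO(F)$ and at most $2k$ factors. The matrices are blocks of $G$. The vectors are parts of the $x$-th row or column of $G$, and every term contains at least one of them. In the averages defining $|\cdot|_\av$ and $\Omega_4$, each single index is uniform on $[n]$. By the Ward identity, one vector factor therefore has average at most $(\Theta/n\eta)^{1/2}$. We bound the other factors by $\Theta$. With very high probability we obtain
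\[
\sum_{k=2}^4|\partial^kF|_\av+n^{-1/2}|\partial^5F|_*+\Omega_4\lesssim\frac{\Theta^{10}}{\sqrt{n\eta}}F\le F .
\]
By~\eqref{flow1}, $|\frac{\mathrm d}{\mathrm dt}\E F(X_t)|\lesssim e^{-2t}\E F(X_t)$. Gronwall's inequality and Lemma~\ref{lem:iid} give $\E F(X_t)\lesssim\E F(X_\infty)\prec1$. Since $r$ is arbitrary, $\Im G_{xx}\prec1$. Then~\eqref{theta} gives $\Theta\prec1$ in the enlarged range of $\eta$.

After $\cO(1/\tau)$ steps we reach $\eta=n^{-1+30\tau}$. Consequently $\Theta\prec n^{30\tau}$ for $\eta\ge1/n$. As $\tau$ is arbitrary, the first claim in~\eqref{along} follows.

Next let $F=\Phi((\wh L(z_j,\eta_j))_j)$ with $(z_j,\eta_j)\in\cS$. By~\eqref{rules}, $\partial^kF$ is a sum of boundedly many tensors of the form
\begin{equation}\label{terms}
\pm\sum_{j_1,\dots,j_l}\partial_{j_1}\cdots\partial_{j_l}\Phi\;\prod_{i=1}^kG_{x_iy_i},\qquad1\le l\le k .
\end{equation}
Here the pairs $(x_i,y_i)$ partition $a_1,b_1',\dots,a_k,b_k'$, and each resolvent is taken at one of the parameters labelled by $j_1,\dots,j_l$. By Lemma~\ref{lem:schur} and $\Theta\prec1$, the bracket in~\eqref{flow1} is $\prec\Phi^\sharp$. For $F=(1+n^{-2\tau}\wh L^2)^r$ we have $\Phi^\sharp\lesssim n^{-\tau}F$. Gronwall's inequality again gives $\E F(X_t)\lesssim\E F(X_\infty)\lesssim1$. Since $r$ and $\tau$ are arbitrary, $\wh L\prec1$.
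\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Put $\psi:=(n\eta_0)^{-1}=n^{-1/4+\delta}$. By~\eqref{along}, $N(z_j,\eta_j)\prec1$ along both flows. By~\eqref{defN} and the Ward identity, at each of these parameters,
\begin{equation}\label{small}
\frac1n\sum_x|G_{xx}|\prec\psi,\qquad\frac1{n^2}\sum_{x,y}|G_{xy}|^2\prec\psi^2 .
\end{equation}
Let $F=\Phi(\bm L)$. In the averages defining $|\cdot|_\av$ and $\Omega_4$, the two indices of any factor in~\eqref{terms} are either identical, or independent and uniform. We apply~\eqref{small} to one factor and bound the others by $\Theta\prec1$. Also $|\partial^5F|_*\prec\Phi^\sharp$. Thus the bracket in~\eqref{flow1} is $\prec\psi\,\Phi^\sharp$.

For the second flow, note that $a$ and $b'$ each occur three times in every term of $\partial_{ab}^3F$. So a term contains either three factors from $\{G_{b'a},G_{ab'}\}$, or one such factor together with $G_{aa}G_{b'b'}$. For $a\ne b$ we bound one off-diagonal factor by $\psi^{1/2}$, using Lemma~\ref{lem:iid}, and average the other two using~\eqref{small}. The pairs $a=b$ have total weight $1/n$. Hence
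\[
\sqrt n\,\Omega_3\prec\sqrt n\,(\psi^{5/2}+n^{-1})\Phi^\sharp\lesssim n^{-1/8+5\delta/2}\Phi^\sharp .
\]
Since $1/8-5\delta/2>1/9$, along both flows we have
\begin{equation}\label{master}
\Bigl|\frac{\mathrm d}{\mathrm dt}\E F\Bigr|\lesssim e^{-2t}\bigl(n^{-1/9}\E\Phi^\sharp+An^{-D}\bigr)
\end{equation}
for any fixed $D$, with $A$ as in (a). Integrating in $t$ and using $\|\bm L\|_\infty\prec1$ proves (a).

For (b) take $F=(1+S^2)^r$. Then $\Phi^\sharp\lesssim n^{5\delta}F$, and $A$ is a fixed power of $n$. By~\eqref{master} and Gronwall's inequality, $\E F(X)\lesssim\E F(W)\prec1$ for every $r$.
\end{proof}

\section{The smallest singular value and the local circular law}\label{sec:ssv}

For a complex $n\times n$ matrix $A$ let $f_A(U):=\sum_{a,b}A_{ab}B_{ab}$. Direct differentiation gives
\[
\nabla_Kf_A=\Tr\bigl(K\,g(A)\bigr),\qquad g(A):=U(A\circ\overline U)^T-(A\circ U)U^* .
\]
For $\beta=1$ the matrix $g(A)$ is antisymmetric. In both cases, therefore, $\sum_K|\nabla_Kf_A|^2=\|g(A)\|_2^2$. Moreover $\|g(A)\|_2\le2\|A\|_2$.

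\begin{lemma}\label{lem:rip}
Let $\mathcal A$ be the set of matrices $A=PAP$ with $\|A\|_2=1$, $\operatorname{rank}A\le n^{1/10}$ and $\|A\|_\Sch\le n^{-9/10}$. With very high probability, $\|g(A)\|_2\gtrsim n^{-1/2}$ for all $A\in\mathcal A$.
\end{lemma}

\begin{proof}
Fix $A\in\mathcal A$. The covariance computed in the proof of Proposition~\ref{prop:cum} gives $\E|f_A-\E f_A|^2\sim n^{-2}$. By the first inequality in~\eqref{conc}, $\E\|g(A)\|_2^2\gtrsim1/n$.

We have $\|A\circ U\|\le\|A\|_\Sch$ and $\|A\circ(U-U')\|_2\le\|A\|_\Sch\|U-U'\|_2$. Hence $U\mapsto\|g(A)\|_2$ is $4n^{-9/10}$-Lipschitz. By the second inequality in~\eqref{conc}, its variance is $o(1/n)$, so its mean is at least $2cn^{-1/2}$ for some $c>0$. The same inequality gives
\[
\Prob\bigl(\|g(A)\|_2\le cn^{-1/2}\bigr)\le2\exp(-c'n^{9/5}).
\]
Each $A\in\mathcal A$ can be written as $A_1A_2^*$ with $n\times\lfloor n^{1/10}\rfloor$ matrices of norm at most one. Therefore $\mathcal A$ contains a $1/n$-net for $\|\cdot\|_2$ of cardinality $\exp(\cO(n^{11/10}\log n))$. A union bound and the inequality $\|g(A-A')\|_2\le2\|A-A'\|_2$ finish the proof.
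\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ssv}]
We may assume $s\le n^{-5}$. The function $\det Y$ is real analytic on a connected group, and it does not vanish at $U=I$. So $Y$ is almost surely invertible, and
\[
\frac{\nabla_K\det Y}{\det Y}=\sqrt{\frac{\beta n}2}\,\Tr\bigl(K\,g(A)\bigr),\qquad A:=(Y^{-1})^T .
\]
Write $Y^{-1}=\sum_is_i^{-1}v_iu_i^*$, and let $A_0$ be the transpose of the part with $s_i\le1/n$. Then $\|A-A_0\|_2\le n^{3/2}$. Proposition~\ref{prop:apriori} gives $\operatorname{rank}A_0\lesssim N(z,1/n)\prec1$ and
\begin{equation}\label{deloc}
\sum_{s_i\le1/n}\bigl(|u_i(a)|^2+|v_i(a)|^2\bigr)\le\frac2n\Im\bigl(G_{aa}+G_{a'a'}\bigr)(z,1/n)\prec\frac1n .
\end{equation}
On the event $s_1\le s$ we thus have $\|A_0\|_\Sch\prec(ns_1)^{-1}$ and $\|A_0\|_2\ge1/s_1$. Outside an event of probability $\cO(n^{-D})$, Lemma~\ref{lem:rip} applies to $A_0/\|A_0\|_2$, and we get
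\[
\Bigl(\sum_K\Bigl|\frac{\nabla_K\det Y}{\det Y}\Bigr|^2\Bigr)^{1/2}\ge\frac c{s_1}-Cn^2\gtrsim\frac1s .
\]
Then $|\nabla_K\det Y/\det Y|\gtrsim(ns)^{-1}$ for one of the at most $n^2$ basis elements $K$.

Diagonal $K$ do not change $B$. For the others, $p(\theta):=\det Y(e^{\sqrt2\theta K}U)$ is almost surely a non-zero trigonometric polynomial of degree at most $2n$. Factorising it gives $|p'/p|\le2n+\sum_l|e^{\ii\theta}-w_l|^{-1}$ with at most $4n$ points $w_l\in\C$. So for $T\ge4n$ the set of $\theta\in[0,2\pi]$ with $|p'/p|\ge T$ has measure $\cO(n^2/T)$. By the invariance of Haar measure,
\[
\Prob\bigl(|\nabla_K\det Y/\det Y|\gtrsim(ns)^{-1}\bigr)\lesssim n^3s .
\]
Summing over $K$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $M=X$ and $\mathfrak B\subset\{|z|\le R\}$, or let $M=W$ and $\mathfrak B\subset\cD$, where $\mathfrak B$ is a deterministic Borel set. For $1/n\le\eta\le1$,
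\[
0\le\int_{\mathfrak B}\bigl(L(z,\eta)-L(z,0)\bigr)\dd z\prec\int_{\mathfrak B}N(z,\eta)\dd z+n^{-10}.
\]
\end{lemma}

\begin{proof}
For each $z$, Proposition~\ref{prop:ssv} or~\ref{prop:gin} gives $\log_+(1/s_1)\prec1$. Hence
\[
L(z,\eta)-L(z,0)=\sum_i\log\Bigl(1+\frac{\eta^2}{s_i^2}\Bigr)\lesssim\bigl(1+\log_+(1/s_1)\bigr)N(z,\eta)\prec N(z,\eta).
\]
Fix $\xi$ and $D$. By Fubini's theorem and Markov's inequality, the set of $z\in\mathfrak B$ where the left side exceeds $n^\xi N$ has measure at most $n^{-D}$ with very high probability. If $\|M\|\le n$, then the left side has norm $\cO(n\log n)$ in $L^2(\mathfrak B)$, because $\log|z-\sigma|$ is locally square integrable. By the Cauchy--Schwarz inequality the exceptional set contributes at most $n^{-10}$ if $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Let $f_0(z):=f(n^a(z-z_0))$, and choose $R$ so that its support lies in $\{|z|\le R\}$. Since $\Delta V$ is four times the indicator of the unit disc, \eqref{girko} shows that the quantity to be estimated is
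\[
\frac1{4\pi}\int\Delta f_0(z)\,\wh L(z,1/n)\dd z-\frac1{4\pi}\int\Delta f_0(z)\bigl(L(z,1/n)-L(z,0)\bigr)\dd z .
\]
We have $|\Delta f_0|\lesssim n^{2a}$, and the support has area $\cO(n^{-2a})$. Both terms are $\prec1$ by Proposition~\ref{prop:apriori} and Lemma~\ref{lem:reg}. The almost sure convergence follows from the case $a=0$ and the Borel--Cantelli lemma.
\end{proof}

\section{Edge universality for random unistochastic matrices}\label{sec:edge}

In this section $M\in\{X,W\}$, and $\Sigma(f)$ denotes $\sum_if(\sigma_i)$ or $\sum_if(\widetilde\sigma_i)$ accordingly. For a disc $\mathfrak B\subset\cD$ of radius $\cO(n^{-1/2})$ and a smooth $f$ supported in $\mathfrak B$, set
\[
\Sigma_0(f):=\frac1{4\pi}\int\Delta f(z)L(z,\eta_0)\dd z,\qquad\cR(\mathfrak B):=n\int_{\mathfrak B}N(z,\eta_0)\dd z .
\]
Both are affine functions of $\wh L$, so Proposition~\ref{prop:comp} applies to them. By~\eqref{girko} and Lemma~\ref{lem:reg},
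\begin{equation}\label{regerr}
\Sigma(f)-\Sigma_0(f)\prec n^{-1}\|\Delta f\|_\infty\bigl(\cR(\mathfrak B)+n^{-9}\bigr).
\end{equation}
Let $\eta_0\le\eta_1\le n^{-3/4}$. If $s_1>\eta_1$, then $N(z,\eta_0)\lesssim(\eta_0/\eta_1)^2N(z,\eta_1)$ by~\eqref{defN}. Proposition~\ref{prop:apriori} therefore gives, simultaneously for $z\in\cD$,
\begin{equation}\label{Nsplit}
N(z,\eta_0)\prec(\eta_0/\eta_1)^2+\1(s_1\le\eta_1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:edge}}
Let $f_1,\dots,f_k$ be supported in discs $\mathfrak B_j$ of radius $\cO(n^{-1/2})$ centred on the unit circle, and normalised so that $\|f_j\|_\infty+n^{-1}\|\Delta f_j\|_\infty\le1$. We choose $R$ so that the discs lie in $\cD$.

By~\eqref{Nsplit} with $\eta_1=n^{-3/4-\delta/2}$ and by Proposition~\ref{prop:gin}, we have $\E\cR(\mathfrak B_j)\prec n^{-\delta/2}$ for $M=W$. Proposition~\ref{prop:comp}(a), with a linear $\Phi$, gives the same bound for $M=X$. Furthermore $\cR(\mathfrak B_j)\prec1$ and
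\[
\Sigma_0(f_j)=\frac n\pi\int_{|z|\le1}f_j\dd z+\frac1{4\pi}\int\Delta f_j\,\wh L(z,\eta_0)\dd z\prec1 .
\]
By~\eqref{regerr}, replacing $\prod_j\Sigma(f_j)$ by $\prod_j\Sigma_0(f_j)$ changes the expectation by $\cO(n^{-\delta/3})$ in either ensemble. Proposition~\ref{prop:comp}(a) applies to the latter product with $A\lesssim1$. Hence
\begin{equation}\label{prod}
\E\prod_j\sum_if_j(\sigma_i)-\E\prod_j\sum_if_j(\widetilde\sigma_i)=\cO(n^{-\delta/3}).
\end{equation}

If $F$ is a product of functions of one variable, then inclusion--exclusion writes the sum over distinct indices as a polynomial in such linear statistics. Thus~\eqref{prod} proves the theorem in this case, with a constant bounded by a multiple of the product of the $C^2$ norms of the factors. For general $F$, expand it in a Fourier series on a large cube and multiply by a cutoff of product form that equals one on its support. The coefficients decay faster than any power, so the errors are summable. \qed

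\subsection{Proof of Theorem~\ref{thm:gap}}
\subsubsection*{Absence of outliers}
Fix a small $\xi>0$ and let $1+n^{-1/2+\xi}\le|z|\le4$. For $M=W$, Proposition~\ref{prop:gin} gives $s_1>n^{-3/4}$ with very high probability. So $n^\delta N(z,\eta_0)\prec1$ by~\eqref{Nsplit}. By Proposition~\ref{prop:comp}(b) the same holds for $M=X$, simultaneously in $z$. An eigenvalue at $z$ would force $N(z,\eta_0)\ge\log4$. With very high probability, neither matrix has an eigenvalue in this annulus.

To exclude larger eigenvalues, let $S$ be the average of $L(z,\eta_0)-(n-1)\log9$ over the circle $|z|=3$. For $M=W$ we have $\|W\|\le5/2$ with very high probability, and then $0\le S\lesssim n\eta_0^2$. By Proposition~\ref{prop:comp}(b), $S\prec n^{-\delta}$ for $M=X$. Since $L(z,\eta_0)\ge L(z,0)$, Jensen's formula gives $S\ge2\sum_i\log_+(|\sigma_i|/3)$. Hence $\varrho\le4$, and therefore $\varrho\le1+n^{-1/2+\xi}$, with very high probability.

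The matching lower bound follows from Theorem~\ref{thm:circ} with $z_0=1$ and $a=1/2-\xi$. The eigenvector bound is~\eqref{deloc} at $z=\sigma_i$, which is allowed because~\eqref{deloc} holds simultaneously for all $|z|\le4$.

\subsubsection*{Smooth maxima}
The limit~\eqref{gumbel} involves polynomially many microscopic discs. We treat them all at once through a smooth maximum, as was done for extremal gaps in~\cite{LLM}. For $y\in\R^m$ with $m\le n$ let
\[
\mathfrak m(y):=\vartheta^{-1}\log\sum_ie^{\vartheta y_i}=\max_iy_i+\cO(1/\log n),\qquad\vartheta:=(\log n)^2 .
\]
Let $\phi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

Put $p_i:=e^{\vartheta y_i}/\sum_je^{\vartheta y_j}$. Then $\partial_i\mathfrak m=p_i$ and $\partial_jp_i=\vartheta p_i(\delta_{ij}-p_j)$. So an $l$-th derivative of $\phi\circ\mathfrak m$ is bounded by $C\vartheta^l$ times a sum of boundedly many products of weights and Kronecker deltas, each of which sums to one over the indices. The weights change by bounded factors when $y$ is shifted by at most $1/\vartheta$ in each coordinate.

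Suppose that each $y_i$ is an affine function of $\wh L$ on $\cD\times[\eta_0,2\eta_0]$ whose linear coefficients have total variation $\cO(n^\delta)$. Then $\Phi=\phi(\mathfrak m(y))$ satisfies $\Phi^\sharp\lesssim(\vartheta n^\delta)^5$. Proposition~\ref{prop:comp}(a) gives
\begin{equation}\label{maxcomp}
\E\phi\bigl(\mathfrak m(y(X))\bigr)=\E\phi\bigl(\mathfrak m(y(W))\bigr)+o(1).
\end{equation}

\subsubsection*{The Gumbel law}
Let $r=1+\sqrt{\gamma_n/4n}+\cO((n\gamma_n)^{-1/2})$ and $\epsilon_n:=n^{-1/2}/\log n$. Choose an $\epsilon_n/2$-net $z_1,\dots,z_m$ of the annulus $r\le|z|\le1+n^{-9/20}$, with $m\le n$. Let $\mathfrak B_i$ be the disc of radius $n^{-1/2}$ around $z_i$. We claim that for both matrices
\begin{equation}\label{Rmax}
\Prob\bigl(\max_i\cR(\mathfrak B_i)\ge n^{-\delta/4}\bigr)\to0 .
\end{equation}

For $M=W$ we use~\eqref{Nsplit} with $\eta_1=n^{-3/4-\delta/2}$. It gives
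\[
\max_i\cR(\mathfrak B_i)\prec n^{-\delta}+n\int_{\bigcup_i\mathfrak B_i}\1(s_1\le\eta_1)\dd z .
\]
On the domain of integration, $d_z\ge\sqrt{\gamma_n}-C$ and $I_z=d_z^2/2+\cO(1)$. In the coordinates $d=d_z$ and $\theta=\arg z$, Proposition~\ref{prop:gin} bounds the expectation of the last term by a constant times
\[
n^{-\delta/2}\sqrt n\int_{\sqrt{\gamma_n}-C}^\infty\int_0^{2\pi}e^{2d}\Bigl(e^{-d^2/2}+e^{-d^2/4-n\sin^2\theta/4}\Bigr)\dd\theta\dd d\le n^{-\delta/2+o(1)} .
\]
Here we used $e^{-\gamma_n/2}=n^{-1/2+o(1)}$ and $\int_0^{2\pi}e^{-n\sin^2\theta/4}\dd\theta\lesssim n^{-1/2}$. Thus $n^{\delta/4}\max_i\cR(\mathfrak B_i)\to0$ in probability for $W$. Now~\eqref{maxcomp} with $y_i=n^{\delta/4}\cR(\mathfrak B_i)$ proves~\eqref{Rmax} for $X$.

Choose smooth functions $0\le f_i\le1$ that equal one for $|z-z_i|\le\epsilon_n/2$, vanish for $|z-z_i|\ge\epsilon_n$, and satisfy $\|\Delta f_i\|_\infty\lesssim\epsilon_n^{-2}$. By~\eqref{regerr} and~\eqref{Rmax},
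\[
\max_i|\Sigma(f_i)-\Sigma_0(f_i)|\to0
\]
in probability for both matrices. If $r\le\varrho\le1+n^{-9/20}$, then $\max_i\Sigma(f_i)\ge1$. If $\varrho<r-\epsilon_n$, then all $\Sigma(f_i)$ vanish. The same holds for $\widetilde\varrho:=\max_i|\widetilde\sigma_i|$. The absence of outliers and~\eqref{maxcomp} with $y_i=\Sigma_0(f_i)$ therefore yield
\[
\Prob(\varrho\ge r)\le\Prob(\widetilde\varrho\ge r-\epsilon_n)+o(1),\qquad\Prob(\widetilde\varrho\ge r)\le\Prob(\varrho\ge r-\epsilon_n)+o(1).
\]
Since $\epsilon_n\sqrt{n\gamma_n}\to0$, the limit~\eqref{gumbel} follows from the same limit for $\widetilde\varrho$~\cite{RS}. \qed

\appendix

\section{The local law after projection}\label{app:iid}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
Let $G^\circ$ and $L^\circ$ be defined like $G$ and $L$, but with $Y=M-z$ acting on all of $\C^n$. Let $v=v(z,\eta)>0$ solve
\begin{equation}\label{mde}
(v+\eta)^2+|z|^2=1+\frac\eta v,\qquad\text{and set}\qquad\mathsf M:=-\begin{pmatrix}\ii(v+\eta)&z\\ \bar z&\ii(v+\eta)\end{pmatrix}^{-1}\otimes I .
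\end{equation}
The local law for i.i.d.\ matrices states that for deterministic unit vectors $\bm x,\bm y$, $|z|\le R$ and $1/n\le\eta\le n$,
\begin{equation}\label{locallaw}
\bm x^*(G^\circ-\mathsf M)\bm y\prec(n\eta)^{-1/2},\qquad\frac1{2n}\Tr G^\circ-\ii v\prec\frac1{n\eta}.
\end{equation}
Near the unit circle this is~\cite[Theorem 5.2]{AEK}, extended down to $\eta=1/n$ by the monotonicity argument in~\cite[Appendix A]{CES}. Away from the circle it is~\cite[Theorem 3.1]{CESreal}.

Let $\mathsf V$ be the $2n\times2$ matrix with columns $n^{-1/2}(\1,0)$ and $n^{-1/2}(0,\1)$. The Schur complement formula gives
\[
G=G^\circ-G^\circ\mathsf V(\mathsf V^*G^\circ\mathsf V)^{-1}\mathsf V^*G^\circ .
\]
For $\eta\le1$ both $\mathsf M$ and $\mathsf M^{-1}$ are bounded. For $n^{-1+\tau}\le\eta\le1$, \eqref{locallaw} shows that the $2\times2$ inverse is bounded with very high probability. It also shows that the entries of $G^\circ\mathsf V$ and $\mathsf V^*G^\circ$ are $\prec(n\eta)^{-1/2}$. Hence $G_{xy}-\mathsf M_{xy}\prec(n\eta)^{-1/2}$, which gives the entrywise claims.

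Put $\ell(z,\eta):=\log((v+\eta)^2+|z|^2)-v^2$. By~\eqref{mde}, $\partial_\eta\ell=2v$, $\ell(z,0+)=V(z)$ and $\ell(z,n)=2\log n+\cO(n^{-2})$. Also $\partial_\eta L^\circ=\Tr\Im G^\circ$ and $L^\circ(z,n)-2n\log n\prec1$. Integrating~\eqref{locallaw} from $\eta$ to $n$ gives $L^\circ-n\ell\prec1$. Equation~\eqref{mde} implies $v\lesssim(1-|z|^2)_+^{1/2}+\eta^{1/3}$, so $n|\ell-V|\lesssim1$ on $\cS$. Finally, interlacing of singular values gives $|L-L^\circ|\lesssim\log n$ on $\cS$ when $\|M\|\le n$.
\end{proof}

\section{The smallest singular value of the real Ginibre ensemble}

For bounded $d_z$, estimates like Proposition~\ref{prop:gin} were obtained by supersymmetric methods in~\cite{CESsv}. A version with the Gaussian decay in $d_z$ is given for the complex ensemble in~\cite{CESX}. We give a direct proof of the real case.

\begin{proof}[Proof of Proposition~\ref{prop:gin}]
It suffices to treat $Y=W-z$ on $\C^n$. Passing to dimension $n-1$ rescales $z$ by $1+\cO(1/n)$ and changes the exponents by $\cO(1)$.

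Let $\bm g$ be an independent standard complex Gaussian vector, and let $\bm y:=Y^{-1}\bm g$. The component of $\bm g$ along a given unit vector has modulus at least one with probability $1/e$. Hence $\Prob(s_1\le\eta)\le e\Prob(\|\bm y\|\ge1/\eta)$. The density of $\bm y$ is
\begin{equation}\label{dens}
\pi^{-n}\E\bigl[|\det Y|^2e^{-\|Y\bm y\|^2}\bigr].
\end{equation}
It is invariant under real orthogonal maps and under multiplication by phases. So we may take $\bm y=\sqrt p\,e_1+\ii\sqrt q\,e_2$, where $p>q$ are the squared singular values of the $n\times2$ matrix $(\Re\bm y,\Im\bm y)$. By the real Wishart formula, the image of $\pi^{-n}\mathrm d\bm y$ is
\[
\frac{2^{n-2}}{(n-2)!}(pq)^{(n-3)/2}(p-q)\dd p\dd q .
\]

Write $z=s+\ii t$ and $k:=\sqrt{p/q}$, and let $w_1,w_2$ be the first two columns of $W$. Then
\[
\|Y\bm y\|^2=p\|w_1-m_1\|^2+q\|w_2-m_2\|^2,\qquad m_1:=se_1-\frac tke_2,\quad m_2:=tke_1+se_2 .
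\]
Put $u:=n/(n+2p)$ and $v:=n/(n+2q)$, so that $0<u<v<1$ and $k^2=(1-u)v/(u(1-v))$. The weight $e^{-p\|w_1-m_1\|^2}$ has expectation $u^{n/2}e^{-n(1-u)\|m_1\|^2/2}$. It tilts $w_1$ to a Gaussian vector with mean $(1-u)m_1$ and covariance $uI/n$. The same holds for $w_2$ with $v$ and $m_2$. Moreover
\[
(1-u)\|m_1\|^2+(1-v)\|m_2\|^2=|z|^2(2-u-v)+t^2\zeta,\qquad\zeta:=\frac{(v-u)^2}{uv}.
\]
Inserting this into~\eqref{dens}, the density of $(u,v)$ is
\begin{equation}\label{densuv}
\frac{n^ne^{-n|z|^2}}{4(n-2)!}\,\frac{v-u}{(uv)^{3/2}}\,\omega(u)\omega(v)\,e^{-nt^2\zeta/2}\,\mathcal E,\qquad\omega(u):=(1-u)^{\frac{n-3}2}e^{n|z|^2u/2},
\end{equation}
where $\mathcal E$ is the expectation of $|\det Y|^2$ under the tilted law.

Under that law $Y$ has independent entries and mean $A\oplus(-z)I_{n-2}$, where
\[
A=\begin{pmatrix}-us-\ii t&(1-v)tk\\-(1-u)t/k&-vs-\ii t\end{pmatrix},\qquad\det A=uv|z|^2+\ii tz(u+v).
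\]
Expand $\det Y$ in the minors of its centred part. Distinct minors are orthogonal in $L^2$. The second moment of an $l\times l$ minor is $l!$ times the product of its column variances. Thus
\begin{align*}
\mathcal E=\sum_{l=0}^{n-2}\binom{n-2}l\frac{l!}{n^l}|z|^{2(n-2-l)}\Bigl[|\det A|^2&+\frac{l+1}n\bigl(u\|Ae_2\|^2+v\|Ae_1\|^2\bigr)\\
&+\frac{(l+1)(l+2)}{n^2}uv\Bigr].
\end{align*}
We have $\binom{n-2}ll!\,n^{-l}\le e^{-l^2/2n}$, and $|z|^{-2l}\le e^{Cl/\sqrt n}$ for $z\in\cD$. Also $|\det A|^2\lesssim v^2(u^2+t^2)$ and $u\|Ae_2\|^2+v\|Ae_1\|^2\lesssim v(t^2+uv)$. For $u\le n^{-1/2}$ it follows that
\[
\mathcal E\lesssim|z|^{2n}\,v\,(1+\sqrt n\,v)\,(t^2+n^{-1/2}u).
\]

Rescale $\mathsf u:=\sqrt n\,u$, $\mathsf v:=\sqrt n\,v$ and $\mathsf t:=\sqrt n\,t$. Since $\|\bm y\|^2\le2p\le n/u$, the event $\|\bm y\|\ge n^{3/4}/x$ implies $\mathsf u\le x^2$. From $\log(1-v)\le-v-v^2/2$, and from maximising $\log(1-v)+|z|^2v$ over $v<1$, we get
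\begin{equation}\label{omega}
\omega(v)\lesssim\min\bigl\{e^{d_z\mathsf v/2-\mathsf v^2/4},\,e^{I_z/2}\bigr\}.
\end{equation}
In particular $\omega(u)\lesssim e^{|d_z|/2}$. By~\eqref{densuv} and Stirling's formula, the probability in question is bounded by a constant times
\[
e^{|d_z|/2-I_z}\int_0^{\sqrt n}(1+\mathsf v)\,\omega(v)\int_0^{\min(\mathsf v,x^2)}\frac{(\mathsf v-\mathsf u)(\mathsf t^2+\mathsf u)}{\mathsf u^{3/2}\mathsf v^{1/2}}\,e^{-\mathsf t^2\zeta/2}\dd\mathsf u\dd\mathsf v .
\]
The function $\zeta$ decreases in $\mathsf u$, with $|\partial_{\mathsf u}\zeta|\ge(\mathsf v-\mathsf u)/\mathsf u^2$. So the fraction is at most $x\,\mathsf v^{-1/2}\mathsf t^2|\partial_{\mathsf u}\zeta|+(\mathsf v/\mathsf u)^{1/2}$, and the inner integral is $\cO(x(\mathsf v^{-1/2}+\mathsf v^{1/2}))$. For $\mathsf v\ge2$ we have $\zeta\ge1/2$, and we gain an additional factor $e^{-\mathsf t^2/4}$.

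By~\eqref{omega}, the range $\mathsf v\le2$ contributes $\cO(xe^{|d_z|})$ to the double integral. Splitting the remaining range at $\mathsf v=2+4|d_z|$ shows that it contributes $\cO(x(1+|d_z|)^{5/2}e^{I_z/2-\mathsf t^2/4})$. This proves the proposition.
\end{proof}

\end{document}
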